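\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{pro}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\bdd}{\partial}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{A short proof that width is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair and Tomova showed that infinitely many pairs of nontrivial knots satisfy $w(K\#K')=\max\{w(K),w(K')\}$. We give a short proof, which requires no analysis of thin levels. Closing off a tangle with a large cap of high distance adds a known constant to its width. Two such caps reduce the theorem to finding the width of a four-strand string link, and we do this by counting maxima. The argument also recovers the fact that thin position need not minimize the number of critical points.
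\end{abstract}
\maketitle

\section{Introduction}

Gabai introduced the width $w(K)$ of a knot on the way to Property~R \cite{Ga}, and positions of least width were later used to show that knots are determined by their complements \cite{GL} and to recognize the $3$-sphere \cite{Th}. Width refines the bridge number $b(K)$, for which Schubert \cite{Sch} proved
\begin{equation}\label{eq:schubert}
b(K\#K')=b(K)+b(K')-1.
\end{equation}
Placing one summand above the other gives $w(K\#K')\leq w(K)+w(K')-2$, and equality was once expected. It does hold for meridionally small knots, by work of Rieck and Sedgwick \cite{RS}. For arbitrary knots, Scharlemann and Schultens \cite{SchSch} proved
\begin{equation}\label{eq:schsch}
w(K\#K')\geq \max\{w(K),w(K')\}.
\end{equation}
Blair and Tomova \cite{BT} disproved additivity by showing that \eqref{eq:schsch} is sharp. Our purpose is to give a simpler proof of their theorem, in the following form.

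\begin{theorem}\label{thm:width}
There are infinitely many knots $K$ such that
\[ w(K\#J)=w(K)=\max\{w(K),w(J)\} \]
for every two-bridge knot $J$.
\end{theorem}

Their second theorem follows with little extra work.

\begin{theorem}\label{thm:bridge}
There are infinitely many knots $K$ such that every thin position of $K$ has more than $b(K)$ maxima.
\end{theorem}

The shape of the examples, shown in Figure \ref{fig:knot}, is due to Scharlemann and Thompson \cite{SchTh}. They noticed that a knot in this position absorbs a two-bridge summand with no change of width. The difficulty is to prove that the position is thin. Blair and Tomova do so by straightening cut-disks, classifying the essential spheres with fewer than $14$ punctures, treating bridge position separately, and then going through the possible arrangements of thin levels. Blair and Zupan \cite{BZ} later computed the width of another family of knots along similar lines.

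We replace all of these steps by taking the two caps in Figure \ref{fig:knot} to be large and of very different sizes. When one cap is much larger than the rest of the knot, no level of a thin position can have more punctures than the bridge sphere of that cap. A sweep-out argument then forces this bridge sphere to be level. We may therefore remove the cap and repeat. What remains is a string link, whose strands can be examined one or two at a time. The price is that our knots are much wider than those of \cite{BT}, which have width $134$.

We use no lemma from \cite{BT}, but we borrow two of its ideas: filling the boxes with tangles of high distance, and twisting so that each pair of strands in a middle box closes up to a nontrivial knot. Our sweep-out argument adapts the spanning and splitting method of Johnson \cite{J} and Johnson--Tomova \cite{JT}, which builds on \cite{RuS} and \cite{BS}. We prove the version we need. Apart from standard facts, the proof of Theorem \ref{thm:width} quotes only \eqref{eq:schsch} and the existence of bridge spheres of high distance \cite{IS}.

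Section \ref{sec:prelim} fixes terminology. Section \ref{sec:distance} contains the sweep-out argument, and Section \ref{sec:caps} applies it to caps. We choose the middle boxes in Section \ref{sec:knotting} and assemble them into a string link in Section \ref{sec:construction}. Its width is found in Section \ref{sec:42}, and the theorems are proved in Section \ref{sec:proofs}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.8]
\foreach \s in {-0.1,0,0.1}{
  \draw (\s,0)--(\s,2.7);
  \draw (1+\s,1.3)--(1+\s,2.7);
  \draw (2+\s,1.3)--(2+\s,4);
}
\draw (3,0)--(3,4);
\draw (-0.3,2.7) rectangle (1.3,3.4); \node at (0.5,3.05) {$B$};
\draw (0.7,0.6) rectangle (2.3,1.3);  \node at (1.5,0.95) {$B'$};
\draw (-0.5,4) rectangle (3.5,4.8);   \node at (1.5,4.4) {cap};
\draw (-0.5,-0.8) rectangle (3.5,0);  \node at (1.5,-0.4) {cap};
\draw[dashed] (-0.7,2)--(3.7,2);      \node[right] at (3.7,2) {$H$};
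\node[right] at (3,3) {$\epsilon$};
\end{tikzpicture}
\caption{The knot $K$. The box $B$ holds three maxima and the box $B'$ holds three minima. The part between the caps is the string link $Z$.}\label{fig:knot}
\end{figure}

\section{Definitions and Preliminaries}\label{sec:prelim}

Let $h$ be the standard height function on $S^3$ and let $M$ be the preimage of a closed interval, so that $M$ is $S^3$, a ball or $S^2\times I$. A \emph{tangle} is a compact properly embedded $1$-manifold $T\subset M$ with an even number of endpoints on each boundary sphere. A \emph{string link} is a tangle in $S^2\times I$ whose components, called \emph{strands}, all run from one end to the other. A tangle in a ball is \emph{trivial} if it consists of arcs that are simultaneously parallel into the boundary.

Surfaces are transverse to $T$, and isotopies preserve $T$. The points of $F\cap T$ are the \emph{punctures} of $F$, and $|F|$ is their number. Since $T$ extends to a link in $S^3$, every sphere has an even number of punctures, and two disks with the same boundary have the same number of punctures modulo~$2$. We refer to these facts as \emph{parity}.

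\begin{defin}
A \emph{position} of $T$ is a tangle homeomorphic to $(M,T)$, with top corresponding to top, on which $h$ is Morse with distinct critical values. A critical point at which the number of punctures of the level sphere passes between $u$ and $u+2$ has \emph{cost} $u+1$. The \emph{width} of a position is its total cost. The least width of a position is $w(T)$, and a position achieving it is \emph{thin}.
\end{defin}

For a knot, the total cost is the sum of the puncture numbers of the levels between consecutive critical points, so this is Gabai's width. Because $u+1=((u+2)^2-u^2)/4$, the critical points between two regular levels $P$ and $P'$ together cost at least
\begin{equation}\label{eq:cost}
\bigl|\,|P|^2-|P'|^2\bigr|/4 .
\end{equation}

\begin{lemma}\label{lem:delete}
Suppose a position has $m$ endpoints on the top boundary. Deleting an arc with both endpoints there lowers the width by at least $m-1$.
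\end{lemma}

\begin{proof}
Let $p$ be the lowest point of the arc, and suppose the other components meet the level of $p$ in $u$ points. Then $p$ costs $u+1$. The other components have at least $(m-2-u)/2$ critical points above $p$, and the deletion lowers the cost of each by at least $2$.
\end{proof}

A disk is \emph{small} if it has at most one puncture. A curve in a sphere $F$ is \emph{essential} if it bounds no small disk in $F$. A \emph{c-disk} for $F$ is a small disk $D$ such that $D\cap F=\bdd D$ is essential, and $F$ is \emph{c-incompressible} if it has none.

\begin{lemma}\label{lem:swap}
Let $F$ be a sphere with $|F|\geq 4$, and let $D$ be a small disk, transverse to $F$, whose boundary is essential in $F$ or disjoint from $F$. Then either some curve of $F\cap \inter D$ bounds a c-disk for $F$, or $\bdd D$ bounds a small disk whose interior misses $F$.
\end{lemma}

\begin{proof}
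Suppose all curves of $F\cap\inter D$ are inessential in $F$. Replace the subdisks of $D$ bounded by the outermost curves with the small disks that these curves bound in $F$, and push them off $F$. By parity the number of punctures is unchanged. If instead some curve is essential in $F$, take such a curve innermost in $D$ and apply the same operation to the subdisk it bounds.
\end{proof}

\begin{lemma}\label{lem:product}
Let $T$ be a tangle in $S^2\times I$.
\begin{enumerate}
\item If one end has exactly four punctures, each joined by $T$ to the other end, then it is c-incompressible.
\item If $T$ consists of $m\geq 4$ vertical arcs, then a sphere separating the ends has at least $m$ punctures. If it has exactly $m$, it is isotopic to a level sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a c-disk would miss $T$ by parity, and it would separate two of the four punctures from the other end. In (2), the sphere meets every arc. If it meets each arc once, it is incompressible in the complement of $T$, since a compression would produce a sphere that does not separate the ends but meets some arc exactly once. It is therefore horizontal \cite[Proposition 3.1]{Wa}.
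\end{proof}

Let $D$ be a small disk that meets a sphere $F$ exactly in $\bdd D$, which may be inessential. Surgery along $D$ produces two spheres $F'$ and $F''$ with
\begin{equation}\label{eq:surgery}
|F'|+|F''|=|F|+2|D| .
\end{equation}
We say that $F$ \emph{reduces} to $G$ if $G$ is obtained from $F$ by a sequence of such surgeries, keeping one of the two spheres each time. A ball is \emph{trivial} if it misses $T$ or meets it in one unknotted arc. A tangle is \emph{locally trivial} if every sphere with at most two punctures bounds a trivial ball.

\begin{lemma}\label{lem:reduce}
If $F$ reduces to $G$, then $|F|\geq |G|$. Suppose that $|F|=|G|$, and that every sphere disjoint from $G$ with at most two punctures bounds a trivial ball disjoint from $G$. Then $F$ is isotopic to $G$.
\end{lemma}

The last hypothesis holds whenever $T$ is locally trivial and $G$ meets two components of $T$.

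\begin{proof}
Working back from the last surgery, it suffices to treat a single surgery with $F'=G$. Parity gives $|F''|\geq 2|D|$, so $|F|\geq|G|$ by \eqref{eq:surgery}. If equality holds, then $|F''|=2|D|\leq 2$, and $F''$ bounds a trivial ball disjoint from $G$. The two disks that make up $F''$ are parallel across this ball, which provides the isotopy.
\end{proof}

\section{Spheres of high distance}\label{sec:distance}

Let $\Sigma$ be a sphere with $|\Sigma|\geq 6$ that has c-disks on both sides. Its \emph{curve graph} has a vertex for each isotopy class of essential curves and an edge for each pair of classes with disjoint representatives. Write $d$ for distance in this graph. Let $\D^-$ and $\D^+$ be the sets of curves that bound c-disks on the two sides, and put $d(\Sigma)=d(\D^-,\D^+)$.

\begin{theorem}[Ichihara--Saito \cite{IS}]\label{thm:exist}
For every even $N\geq 6$, there are knots in $S^3$ with $N$-punctured bridge spheres of arbitrarily large distance.
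\end{theorem}

In \cite{IS} only unpunctured c-disks are used, but this changes the distance of a bridge sphere by at most $2$. Indeed, a punctured c-disk in a trivial tangle cuts off a whole arc. By innermost disk and outermost arc surgeries, this arc has a bridge disk missing the c-disk, and the frontier of that bridge disk is an unpunctured c-disk.

A \emph{collar} of $\Sigma$ is a product $\Sigma\times[0,1]$ that meets $T$ in vertical arcs and whose fibers $\Sigma_s=\Sigma\times\{s\}$ are isotopic to $\Sigma$, with $\Sigma_0$ on the negative side. We use the product to identify curves in different fibers. Given a sphere $P$, a point of $P\cap\Sigma_s$ is \emph{special} if it is a tangency or lies on $T$. We call $s$ \emph{regular} if $P\cap \Sigma_s$ has no special points. The collar is \emph{adapted} to $P$ if
\begin{enumerate}
\item[(a)] each $P\cap\Sigma_s$ has at most two special points, and each tangency is a center, saddle or birth-death point off $T$;
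\item[(b)] $P$ misses some curve of $\D^-$ in $\Sigma_0$ and some curve of $\D^+$ in $\Sigma_1$.
\end{enumerate}

\begin{lemma}\label{lem:key}
Let $n\geq 6$, and suppose that $d(\Sigma)\geq 2n+10$ and $|P|\leq n$. In any collar adapted to $P$, there is a regular $s$ such that every curve of $P\cap\Sigma_s$ is inessential in $\Sigma_s$.
\end{lemma}

\begin{proof}
Suppose that for every regular $s$ some curve of $P\cap\Sigma_s$ is essential in $\Sigma_s$.

Fix any $s$ and a component $\Gamma$ of $P\cap\Sigma_s$. If $\Gamma$ contains $v$ saddles and $u$ punctures, then $u+v\leq 2$, and $\Gamma$ has at most $v+2$ complementary disks in $\Sigma_s$. As $|\Sigma|\geq 6$, one of these disks contains two punctures, so some essential curve misses a neighborhood of $\Gamma$. Each curve of intersection in a nearby fiber lies close to one such component. Hence any two essential curves of intersection in regular fibers near $\Sigma_s$ are at distance at most $2$.

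Regular values are dense. By compactness and (b), we can choose regular $s_0<\dots<s_k$ and curves $c_i\subset P\cap\Sigma_{s_i}$, essential in $\Sigma_{s_i}$, with
\[ d(c_0,\D^-)\leq 1,\qquad d(c_i,c_{i+1})\leq 2,\qquad d(c_k,\D^+)\leq 1 .\]
Put $\delta_i=d(c_i,\D^-)$ and $\ell=d(\Sigma)$. Let $q$ be the first index with $\delta_q\geq \ell-3$, and let $p$ be the last index before $q$ with $\delta_p\leq 3$. For $p\leq i\leq q$ we have $2\leq\delta_i\leq \ell-2$, so no curve of $P\cap\Sigma_{s_i}$ belongs to $\D^-\cup\D^+$. Lemma \ref{lem:swap} then gives:
\begin{enumerate}
\item[$(*)$] for $p\leq i\leq q$, a curve of $P\cap\Sigma_{s_i}$ that is essential in $\Sigma_{s_i}$ is essential in $P$.
\end{enumerate}

For $p<i<q$, the numbers $\delta_i$ take at least $n$ different values in $[5,\ell-5]$. The corresponding curves are disjoint and essential in $P$, where there is room for at most $n-3$ isotopy classes. So two of them, $c_i$ and $c_j$ with $\delta_i\neq\delta_j$, cobound an unpunctured annulus $A\subset P$.

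Follow $A$ from $c_i$ to the first core curve $c$ that is either $c_j$ or a curve of $A\cap(\Sigma_{s_p}\cup\Sigma_{s_q})$. Between $c_i$ and $c$, the annulus meets $\Sigma_{s_p}\cup\Sigma_{s_q}$ only in curves that bound disks in $A$. By $(*)$ and parity, these also bound unpunctured disks in $\Sigma_{s_p}\cup\Sigma_{s_q}$. Exchanging disks gives a homotopy from $c_i$ to $c$ in $(\Sigma\times[s_p,s_q])-T$. Thus $c$ and $c_i$ are the same vertex of the curve graph, and $d(c,\D^-)=\delta_i\in[5,\ell-5]$. But $d(c,\D^-)$ equals $\delta_j$ if $c=c_j$, is at most $4$ if $c\subset\Sigma_{s_p}$, and is at least $\ell-4$ if $c\subset\Sigma_{s_q}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:sweep}
Let $n\geq 6$ and suppose that $d(\Sigma)\geq 2n+10$.
\begin{enumerate}
\item If $F$ is a sphere with $|F|\leq n$, then $\Sigma$ can be isotoped so that every curve of $F\cap\Sigma$ is inessential in $\Sigma$.
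\item If every regular level of a position of $T$ has at most $n$ punctures, then some regular level reduces to a sphere $G$ that lies in a collar of $\Sigma$ and separates its ends. In particular $|G|\geq|\Sigma|$, and equality implies that $G$ is isotopic to $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with a thin collar, and attach two parallel c-disks to the outside of each of its ends. An isotopy supported near these four disks shrinks each of them toward a point, namely its puncture if it has one. We carry the collar along with this isotopy.

For (1), choose the four points off $F$. Then (b) holds, and a small perturbation gives (a). Now apply Lemma \ref{lem:key}.

For (2), choose the collar and the disks to miss the poles and the critical points of $h|_T$. Shrink the disks until their ranges of heights are disjoint. Then (b) holds for every level $P_t=h^{-1}(t)$. After a small perturbation of the collar, the restrictions of the coordinate $s$ to the levels $P_t$ form a generic one-parameter family, so (a) also holds for every $t$ (see \cite{Ce,RuS}). A critical level can be made transverse to $T$, with at most $n$ punctures, by a change outside the collar. So Lemma \ref{lem:key} applies to every $P_t$.

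Suppose $s$ is as in that lemma. Remove from $\Sigma_s$ the small disks bounded by the curves of $P_t\cap\Sigma_s$. What remains is connected and misses $P_t$, and we say that $\Sigma_s$ is \emph{mostly above} or \emph{mostly below} $P_t$ according to where it lies. The set of $t$ for which some fiber is mostly above $P_t$ is open and contains the lowest heights. The set of $t$ for which some fiber is mostly below $P_t$ is open and contains the highest. Together these sets cover an interval, so they share a regular value $t$.

Let $\Sigma_s$ be mostly above $P_t$ and $\Sigma_{s'}$ mostly below. Between these fibers, choose a path that joins them and whose endpoints avoid the small disks. It crosses $P_t$ an odd number of times. Surger $P_t$ along the small disks in $\Sigma_s\cup\Sigma_{s'}$, innermost first and away from the path. The resulting spheres miss $\Sigma_s\cup\Sigma_{s'}$, and one of them, $G$, crosses the path an odd number of times. So $G$ lies between the two fibers and separates them. The last assertion is Lemma \ref{lem:product}(2).
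\end{proof}

\section{Capping a tangle}\label{sec:caps}

For even $N\geq 6$, an \emph{$N$-cap} is a pair of arcs in a ball whose boundary is at the bottom, positioned with $N/2-2$ minima lying below $N/2$ maxima. The width of this position is $(N^2-16)/4+N^2/4=N^2/2-4$.

\begin{prop}\label{prop:cap}
Let $T$ be a locally trivial tangle of one of the following kinds:
\begin{enumerate}
\item[(i)] a string link with four strands;
\item[(ii)] a pair of arcs in a ball whose boundary is at the top, with $w(T)>4$.
\end{enumerate}
For every even $N\geq\max\{6,w(T)\}$, we can attach an $N$-cap to the top of $T$ so that the result $T'$ satisfies
\[ w(T')=w(T)+N^2/2-4 .\]
In case \textup{(i)}, $T'$ is a locally trivial pair of arcs in a ball. In case \textup{(ii)}, $T'$ is a knot.
\end{prop}

\begin{proof}
By Theorem \ref{thm:exist}, there is a knot $L$ in bridge position whose level bridge sphere $\Sigma$ has $N$ punctures and distance at least $2N+10$. Let $S$ be a level just above the second lowest minimum. The part of $L$ above $S$ is an $N$-cap. Glue it to $T$ along $S$, choosing the gluing in case (ii) so that $T'$ is connected. Let $W$ be the part of $T'$ below $\Sigma$. It is obtained from $T$ by adding $N/2-2$ unknotted arcs with their endpoints on $\Sigma$.

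\medskip\noindent\textbf{Claim 1:} In $T'$ we still have $d(\Sigma)\geq 2N+10$.

The sphere $S$ is c-incompressible in $W$. On its upper side, and on its lower side in case (i), this is Lemma \ref{lem:product}(1). In case (ii), a c-disk below $S$ would miss $T$ by parity and would separate the two arcs. By local triviality $T$ would then be a trivial tangle, of width $4$. Now Lemma \ref{lem:swap} shows that every curve of $\Sigma$ bounding a c-disk in $W$ bounds one that misses $S$. This is also a c-disk for $\Sigma$ in $(S^3,L)$, and the claim follows.

\medskip\noindent\textbf{Claim 2:} Both sides of $\Sigma$ are locally trivial, and in case (i) so is $T'$.

The upper side is a trivial tangle. A sphere in $W$ with at most two punctures cannot separate the ends of a four-strand string link, so it bounds a ball in $W$ that meets at most one component. This ball is trivial because $T$ is locally trivial and the added arcs are unknotted.

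In case (i), let $F$ be any sphere in $T'$ with $|F|\leq 2$. By Theorem \ref{thm:sweep}(1), surgeries along small disks in $\Sigma$ turn $F$ into spheres disjoint from $\Sigma$. These have at most two punctures each, so they bound trivial balls. Undo the surgeries one at a time. At each step the ball bounded by the restored sphere is either the union of two trivial balls along a small disk or a subset of one of them, so it is trivial. This proves the claim.

\medskip
Placing the cap above a thin position of $T$ shows that $w(T')\leq w(T)+N^2/2-4$. Conversely, consider a thin position of $T'$. By \eqref{eq:cost}, a level with at least $N+2$ punctures would force a width of at least
\[ (N+2)^2/2-4>w(T)+N^2/2-4 .\]
So every level has at most $N$ punctures. By Theorem \ref{thm:sweep}(2), some regular level $P$ reduces to a sphere $G$ with $N\geq|P|\geq|G|\geq N$, and $G$ is therefore isotopic to $\Sigma$. By Claim 2 and Lemma \ref{lem:reduce}, so is $P$.

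The part below $P$ is thus a position of $W$, after turning $S^3$ upside down if necessary in case (ii). The critical points above $P$ cost at least $N^2/4$. Below $P$, delete the added arcs one at a time. This leaves a position of $T$, and by Lemma \ref{lem:delete} it lowers the width by at least
\[ (N-1)+(N-3)+\dots+5=(N^2-16)/4 .\]
Hence $w(T')\geq w(T)+N^2/2-4$.
\end{proof}

\section{Knotting}\label{sec:knotting}

The \emph{closure} of two strands of a string link is the knot formed by joining their endpoints with an arc in each boundary sphere. Its type does not depend on these arcs. The closure of two monotone strands is trivial, and stacking string links takes the connected sum of closures.

Let $\beta_1\cup\beta_2\cup\beta_3$ be a trivial tangle in a ball $B$, and let $\D$ be the set of curves in $\bdd B$ that bound c-disks in $B$. An \emph{equator} is a curve $e\subset\bdd B$ that separates the two endpoints of each $\beta_a$.

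An equator determines a string link $X\subset S^2\times[0,1]$ as follows. Fix a disk $E\subset S^2$. Identify $B$ with $E\times[\frac13,\frac23]$ so that $e=\bdd E\times\{\frac12\}$ and the endpoints of each $\beta_a$ lie one above the other in the two horizontal faces. Extend each $\beta_a$ vertically to a strand $\alpha_a$, and add a vertical strand $\epsilon$ outside $E\times[0,1]$. Let $X_{ab}$ be the closure of $\alpha_a\cup\alpha_b$. The disk $\Delta=(S^2-\inter E)\times\{\frac12\}$ is a c-disk for $\bdd B$ with boundary $e$. Removing a regular neighborhood of $B\cup\Delta$ leaves collars of the two ends.

\begin{lemma}\label{lem:knotting}
There is an equator $e$ with $d(e,\D)\geq 26$ for which $X_{12}$, $X_{13}$ and $X_{23}$ are all nontrivial.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:exist}, we may regard $B$ as the upper side of a six-punctured bridge sphere of distance at least $33$ for some knot. The frontier of a lower bridge disk is a c-disk whose boundary encloses endpoints of two different arcs $\beta_a$. Enlarge this curve to enclose an endpoint of the third arc as well. The result is an equator $e$ with $d(e,\D)\geq 32$.

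Fix $a\neq b$. If we forget the third arc, $\bdd B$ has four punctures, and $X_{ab}$ is a rational knot of determinant $\frac12 i(e,u)$. Here $u$ bounds the disk that separates $\beta_a$ from $\beta_b$, and $i$ is geometric intersection number. In the six-punctured sphere, choose a curve $z$ that meets $e$ twice and encloses exactly two punctures: an endpoint of $\beta_a$, and the endpoint of $\beta_b$ on the other side of $e$.

In the four-punctured sphere, $e$, $u$ and $z$ partition the punctures in three different ways, so $z$ meets both $e$ and $u$ essentially. A high power of the Dehn twist about $z$ therefore takes $e$ to an equator $e'$ with $i(e',u)>2$. This makes $X_{ab}$ nontrivial. The other two closures are unchanged, because $z$ becomes inessential when $\beta_a$ or $\beta_b$ is forgotten. Some essential curve misses $e\cup z$, so $d(e,e')\leq 2$. Treating the three pairs in turn moves $e$ a distance of at most $6$.
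\end{proof}

\section{Constructing the example}\label{sec:construction}

Fix $X$ as in Lemma \ref{lem:knotting}, and stack two copies of it to form a string link $Z\subset S^2\times[0,2]$. We keep the names $\alpha_1,\alpha_2,\alpha_3,\epsilon$ for the strands. We write $B,\Delta$ for the ball and disk in the lower copy, and $B',\Delta'$ for those in the upper copy. Let $S_l=S^2\times\{l\}$ for $l=0,1,2$. When convenient, we push these spheres slightly into the interior of either copy.

The solid cylinder $V=E\times[0,2]$ contains the three strands $\alpha_a$. Bend $V$ in a vertical plane, away from $\epsilon$, so that it rises, turns down at $B$, and turns up again at $B'$. The tangles in $B$ and $B'$ are trivial, so we can arrange that each $\alpha_a$ has one maximum, in $B$, and one minimum, in $B'$. This is the \emph{standard position} of $Z$, shown between the caps in Figure \ref{fig:knot}. Its width is $5+7+9+9+7+5=42$.

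\begin{pro}\label{pro:local}
The tangles $X$ and $Z$ are locally trivial.
\end{pro}

\begin{proof}
A sphere with at most two punctures does not separate the ends, so it bounds a ball meeting at most one strand. A knotted arc in this ball would be a summand of the closure of some $\alpha_a\cup\epsilon$. These closures are trivial because $\beta_a$ is unknotted.
\end{proof}

\begin{pro}\label{pro:distance}
In both $X$ and $Z$ we have $d(\bdd B)\geq 26$.
\end{pro}

\begin{proof}
It suffices to show that every c-disk outside $B$ has boundary isotopic to $e$. In $Z$ the sphere $S_1$ is c-incompressible by Lemma \ref{lem:product}(1), so Lemma \ref{lem:swap} reduces us to the case of $X$. There the complement of $X\cup\inter B$ deformation retracts to $\bdd B-X$. The retraction takes a meridian of $\epsilon$ to $e$ and the other meridians to loops around punctures. The boundary of a c-disk is essential in $\bdd B$, and in this complement it is null-homotopic or homotopic to a meridian. So it is isotopic to $e$.
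\end{proof}

\begin{pro}\label{pro:spheres}
Let $S$ be a four-punctured sphere in $Z$ that misses $B$ and separates the ends. Then $S$ is isotopic, in the complement of $B$, to $S_0$, $S_1$ or $S_2$.
\end{pro}

\begin{proof}
Surger $S$ along innermost disks in $\Delta$, each time keeping the sphere that separates the ends. That sphere has at least four punctures, so the discarded sphere has at most two and bounds a trivial ball. This ball contains neither $B$ nor the sphere we keep, since each of them meets several strands. As in Lemma \ref{lem:reduce}, the surgery is therefore an isotopy in the complement of $B$.

We may thus assume that $S$ misses $B\cup\Delta$, and then that it lies in a collar of $S_0$ or in the upper copy of $X$. In the latter case, Theorem \ref{thm:sweep}(1), applied in that copy, makes every curve of $S\cap\bdd B'$ inessential in $\bdd B'$. The same surgery argument now moves $S$ off $B'$ and then off $\Delta'$, and so into a collar of $S_1$ or $S_2$. In each case Lemma \ref{lem:product}(2) completes the proof.
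\end{proof}

\section{The width of $Z$}\label{sec:42}

\begin{theorem}\label{thm:42}
We have $w(Z)=42$. Every thin position of $Z$ has a level with at least $10$ punctures.
\end{theorem}

\begin{proof}
The standard position has width $42$. By \eqref{eq:cost}, any position having a level with at least $10$ punctures has width at least $2(100-16)/4=42$. So consider a position in which every level has at most $8$ punctures. We will show that its width is at least $44$.

By Property \ref{pro:distance} and Theorem \ref{thm:sweep}(2), some regular level $P$ reduces to a sphere $G$ that separates the ends of a collar of $\bdd B$. Now $P$ separates the ends of $S^2\times[0,2]$ and $G$ does not. At some step of the reduction, then, a sphere $F$ that separates the ends is surgered into a sphere $F'$ that does not, which is kept, and a sphere $S$ that does. As $|S|\geq 4$ and $|G|\geq 6$, equation \eqref{eq:surgery} and Lemma \ref{lem:reduce} give
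\[ 8\geq|P|\geq|F|\geq|F'|+|S|-2\geq|G|+2\geq 8 .\]
Equality holds throughout. So $|S|=4$, the surgery disk is punctured, and $G$ is isotopic to $\bdd B$. By Property \ref{pro:local} and Lemma \ref{lem:reduce}, $P$ is isotopic to $F$ and $F'$ is isotopic to $\bdd B$.

Up to isotopy, therefore, $P$ consists of $\bdd B$ and $S$ joined by a tube that follows a subarc of $Z$. Since $\epsilon$ misses $B$, this subarc lies in some $\alpha_k$. By Property \ref{pro:spheres}, we may take $S$ to be $S_0$, $S_1$ or $S_2$.

For each of the two indices $i\neq k$, the strand $\alpha_i$ crosses $P$ three times, twice in $\bdd B$ and once in $S$. Order the crossings along the strand, starting from the bottom. The subarc between the first two crossings lies above $P$, so it contains a maximum. This accounts for two maxima, and we now find two more.

\medskip\noindent\textbf{Case 1:} $S$ is $S_0$ or $S_1$.
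The whole upper copy of $X$ lies above $P$. Consider the final subarcs of $\alpha_1,\alpha_2,\alpha_3$, which run from their last crossings with $P$ to the top. The closure of any two of them has a summand $X_{ab}$ and is nontrivial. So at most one of the three is monotone, and the other two contain maxima.

\medskip\noindent\textbf{Case 2:} $S$ is $S_2$.
The tube follows $\alpha_k$ through the upper copy of $X$. For $i\neq k$, the subarc of $\alpha_i$ between its second and third crossings lies below $P$ and also runs through that copy. Joining its endpoints by an arc in $P$ that runs along the tube produces the nontrivial knot $X_{ik}$. An arc with a single critical point forms a trivial knot with any arc in the level sphere $P$ that joins its endpoints. So each of these two subarcs contains a maximum.

\medskip
In both cases there are at least four maxima, and hence at least eight critical points. Each costs at least $5$, because every level meets all four strands. Since $|P|=8$, there is a critical point of cost $7$ on each side of $P$. The width is therefore at least $6\cdot5+2\cdot 7=44$.
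\end{proof}

\section{$w(K\#J)=w(K)$}\label{sec:proofs}

Choose an even $N\geq 42$ and use Proposition \ref{prop:cap}(i) to attach an $N$-cap to $Z$. Turn the result $Z'$ upside down, choose an even $N'\geq w(Z')$, and use Proposition \ref{prop:cap}(ii) to attach an $N'$-cap. We obtain a knot $K$ with
\begin{equation}\label{eq:wK}
w(K)=42+\Bigl(\frac{N^2}{2}-4\Bigr)+\Bigl(\frac{N'^2}{2}-4\Bigr).
\end{equation}
Letting $N$ grow produces infinitely many distinct knots. By \eqref{eq:wK}, the standard position of $Z$ together with the two caps is a thin position of $K$. This is the position in Figure \ref{fig:knot}.

\begin{proof}[Proof of Theorem \ref{thm:width}]
Let $J$ be a two-bridge knot. We apply the reimbedding of Scharlemann and Thompson \cite{SchTh} to this position of $K$.

Let $Y$ be the union of the bent cylinder $V$ and the two balls containing the caps. Then $Y$ is a ball, and the part of $K$ outside it is $\epsilon$. Extend the core of $V$ through the two balls to the endpoints of $\epsilon$, obtaining an unknotted arc in $Y$. Together with $\epsilon$, this arc forms an unknot $\lambda$ with two maxima and two minima.

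Let $H$ be a level between $B'$ and $B$. It meets $Y$ in three disks, and it is a bridge sphere for $\lambda$. Three of the four points of $H\cap\lambda$ are the centers of these disks, and the fourth lies on $\epsilon$. Label these points in their cyclic order along $\lambda$, and label the punctures of a two-bridge sphere for $J$ in their cyclic order along $J$, in both cases starting with an upper arc. The upper trivial tangles of $\lambda$ and $J$ are then homeomorphic, preserving labels and orientation, and so are the lower ones. Hence there is an orientation-preserving homeomorphism $\phi$ of $H$, fixing the four points, such that cutting $S^3$ along $H$ and regluing by $\phi$ turns $\lambda$ into $J$. After an isotopy fixing these points, $\phi$ is the identity on $H\cap Y$.

The regluing amounts to inserting a braid at $H$, so it turns $K$ into a knot $K_J$ in a position of width $w(K)$. It does not change the pairs $(Y,K\cap Y)$ and $(Y,\lambda\cap Y)$. Since $\lambda$ has become $J$, the arc $\epsilon$ in the complementary ball, which was unknotted, now has knot type $J$. Thus $K_J=K\#J$, and $w(K\#J)\leq w(K)$. The reverse inequality is \eqref{eq:schsch}. Finally, $w(J)\leq 8<w(K)$.
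\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
The position of $K\#J$ just constructed has $N+N'+2$ critical points. By \eqref{eq:schubert}, $2b(K)\leq N+N'$.

On the other hand, the proof of Proposition \ref{prop:cap} turns any thin position of $T'$ into a thin position of $T$ by discarding at least $N-2$ critical points. Applied twice, it turns any thin position of $K$ into a thin position of $Z$ by discarding at least $N+N'-4$ critical points. At least six remain, by Theorem \ref{thm:42}. So every thin position of $K$ has at least $N+N'+2>2b(K)$ critical points.
\end{proof}

\end{document}
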